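# Exact height of the interference humps of two-component matter wave solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how high the dark component can rise when bright-dark solitons collide in an attractive two-component Bose-Einstein condensate. For two solitons with arbitrary widths and velocities, the highest hump over all positions, times and phases is obtained exactly. It always exceeds the background, and it need not lie at the collision center. For any number of solitons with inverse widths $w_j$ and velocities $v_j$ on a unit background, we prove that the dark amplitude is at most $1+\min\{\sum_j w_j,\ \sum_j w_j/(w_j^2+v_j^2)\}$. This limit is sharp, and it at least halves the excess over the background allowed by the Darboux estimate. The exact height for $N$ solitons is given by an explicit linear program. For repulsive interactions, we prove that no number of dark-bright solitons can form a hump.

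## I. INTRODUCTION

Colliding solitons in a Bose-Einstein condensate (BEC) interfere, and the density reached in the collision depends on their phases [1,2]. For the scalar focusing nonlinear Schrödinger equation, the largest amplitude follows an additive law. With optimal phases, the partial amplitudes of solitons, breathers or finite-gap modes add to that of the background [3–6].

Two-component BECs also support solitons that are dark in one component and bright in the other [7–10]. Qin, Wu, Zhao and Yang [11] showed that the dark component of two such solitons displays interference fringes, and they obtained the fringe periods. For attractive interactions they found humps above the background. They studied the hump height at $t=0$ by varying one parameter at a time around one example, and left its general behavior open. Other work has classified these solitons, derived their collision shifts and resonances, and displayed further examples of mixed collisions [12–14].

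Two kinds of bounds are relevant. The Darboux transformation gives an additive upper estimate, as in the scalar case. Sukhorukov and Akhmediev [15] bounded the total intensity of mutually incoherent solitons, also on a background, but such solitons do not interfere. To our knowledge, the height of the coherent dark-component hump has not been determined, even for two solitons.

In this paper, we solve the two-soliton problem for all widths and velocities [Eq. (12)]. For $N$ solitons we characterize the exact height [Eq. (19)] and prove a sharp closed-form limit [Eq. (21)], which shows that the additive law fails for bright-dark solitons.

Section II presents the model and its solutions. Section III treats attractive interactions and Sec. IV repulsive ones. Section V summarizes the results. The Appendix verifies the solutions and proves a polynomial inequality.

## II. THEORETICAL MODEL AND N-SOLITON SOLUTIONS

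We consider the coupled equations

$$
iq_{b,t}+\tfrac12q_{b,xx}+\sigma nq_b=0,\qquad iq_{d,t}+\tfrac12q_{d,xx}+\sigma nq_d=0. \tag{1}
$$

Here $n_b=|q_b|^2$, $n_d=|q_d|^2$ and $n=n_b+n_d$. The interactions are attractive for $\sigma=1$ and repulsive for $\sigma=-1$, and the dark background has amplitude 1. We allow $q_b$ to have $m$ components, so the two-component BEC is the case $m=1$.

Soliton $j$ has inverse width $w_j>0$ and velocity $v_j$. Put

$$
p_j=w_j+iv_j,\qquad \lambda_j=p_j+\sigma/p_j,\qquad y_j=e^{p_jx+ip_j^2t/2+\delta_j}.
$$

The complex constant $\delta_j$ sets the position and the phase $\varphi_j=\operatorname{Im}\delta_j$. For $\sigma=-1$ we require $|p_j|<1$, so that $\sigma\operatorname{Re}\lambda_j>0$ in both cases. The $\lambda_j$ are assumed distinct. For $\sigma=1$ this excludes only $p_j=p_l$ and $p_jp_l=1$ with $j\ne l$.

Let $c$ be an $N\times m$ matrix with nonzero rows $c_j$. For $m=1$ we may absorb $c_j$ into $\delta_j$ and take $c_j=1$. Define $P=\operatorname{diag}(p_j)$, $\Lambda=\operatorname{diag}(\lambda_j)$ and

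$$
G_{jl}=\frac{y_j\bar y_l}{p_j+\bar p_l},\qquad C_{jl}=\frac{\sigma c_jc_l^\dagger}{\lambda_j+\bar\lambda_l},\qquad M=G+C,\qquad g=M^{-1}y. \tag{2}
$$

Both $G$ and $C$ are Gram matrices of independent exponentials, so they are positive definite. The known $N$-soliton solution [8–10] is

$$
q_b=e^{i\sigma t}c^\dagger g,\qquad q_d=e^{i\sigma t}\,\overline{f(0)},\qquad f(k)=1-g^\dagger(P-ik)^{-1}y. \tag{3}
$$

For $N=2$ and $m=\sigma=1$, this is the family of bright-dark solutions studied in Ref. [11].

The densities are linear in the variables $\rho_j=\bar g_j(Cg)_j$. To show this, define for real $k$

$$
F(k)=2\operatorname{Re}\sum_j\frac{\rho_j}{p_j-ik},\qquad E(k)=2\operatorname{Re}\sum_j\frac{\rho_j}{\lambda_j-ik}. \tag{4}
$$

The Appendix proves

$$
F(k)=1-|f(k)|^2\le1,\qquad \sigma E(k)=|g^\dagger(\Lambda-ik)^{-1}c|^2\ge0, \tag{5}
$$

$$
n_d=1-F(0),\qquad \sigma(n-1)=\lim_{k\to\infty}k^2F(k). \tag{6}
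$$

The inequality $F\le1$ is the coherent version of the key inequality of Ref. [15]. For $\sigma=1$, the two functions are linked by

$$
k^2F(k)+F(-1/k)=(1+k^2)\,E(k-1/k), \tag{7}
$$

which holds term by term in Eq. (4).

## III. BRIGHT-DARK SOLITONS COLLISION

Here $\sigma=1$. For fixed widths and velocities, the hump height $H$ is the supremum of $|q_d|$ over $x$, $t$ and all $\delta_j$ and $c_j$. In subsections A and B we take $m=1$. Subsection C shows that $H$ is the same for every $m$.

### A. Interference pattern

Let $N=2$. Write $p_j=r_je^{i\alpha_j}$, $\alpha_\pm=\alpha_1\pm\alpha_2$ and $\gamma=\ln(r_2/r_1)$. Define two acute angles by

$$
\sin A=\frac{|p_1-p_2|}{|p_1+\bar p_2|},\qquad \sin B=\frac{|\lambda_1-\lambda_2|}{|\lambda_1+\bar\lambda_2|}=\frac{|p_1p_2-1|}{|p_1\bar p_2+1|}\sin A. \tag{8}
$$

Since $|p_1\bar p_2+1|^2-|p_1p_2-1|^2=4w_1w_2$, we have $0<B<A<\pi/2$. Put $\xi=\sin A\sin B$ and $\eta=\cos A\cos B$.

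The identity $PG+GP^\dagger=yy^\dagger$ and the matrix determinant lemma give

$$
f(0)=\frac{\det(C-P^{-1}GP^\dagger)}{\det(C+G)}.
$$

We expand both determinants and divide them by $2(C_{11}C_{22}G_{11}G_{22})^{1/2}$. Then $|q_d|=|\zeta|$, where $\zeta=e^{i\alpha_+}f(0)$ equals

$$
\zeta=\frac{\xi\cosh(X-i\alpha_+)-\cosh(Y-i\alpha_-)+\eta\cosh(\gamma+i\Phi)}{\xi\cosh X+\cosh Y-\eta\cos\Phi}. \tag{9}
$$

The variables are defined by $e^{2X}=\det G/\det C$, $e^{2Y}=C_{22}G_{11}/(C_{11}G_{22})$ and $\Phi=\arg(C_{21}G_{12})$. Up to additive constants,

$$
\begin{aligned}
X,Y&=w_1(x-v_1t)\pm w_2(x-v_2t),\\
\Phi&=(v_1-v_2)x+\tfrac12(w_1^2-w_2^2-v_1^2+v_2^2)t+\varphi_1-\varphi_2 .
\end{aligned} \tag{10}
$$

The phase $\Phi$ carries the spatial and temporal periods found in Ref. [11]. The collision center is $X=Y=0$. If $v_1\ne v_2$, a single collision passes through all values of $(X,Y)$, so only the relative phase needs tuning to reach $H$.

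In the scan of Ref. [11], the hump became imperceptible outside a window of relative velocities. This window is not a condition for humps to exist: *every two-soliton solution with $v_1\ne v_2$ has $n_d>1$ somewhere, whatever the phases.* The same holds for $N>2$ if the velocities are not all equal and no three of the points $(w_j,w_jv_j)$ are collinear.

To prove this, note that for small $y$

$$
1-n_d=y^\dagger Wy+O(|y|^4),\qquad W=C^{-1}P^{-1}+(P^\dagger)^{-1}C^{-1}.
$$

Put $u=C^{-1}c$. The identity $\Lambda C+C\Lambda^\dagger=cc^\dagger$ gives $(C^{-1})_{jl}=u_j\bar u_l/(\bar\lambda_j+\lambda_l)$. Hence every $u_j\ne0$, and $W_{jl}=u_j\bar u_l/(1+\bar p_jp_l)$. Every $2\times2$ principal minor of $W$ is negative, because

$$
(1+|p_j|^2)(1+|p_l|^2)-|1+\bar p_jp_l|^2=|p_j-p_l|^2>0 .
$$

Choose an edge $(j,l)$ of the convex hull of the points $(w_j,w_jv_j)$ whose line misses the origin and separates it from the other points. Then $v_j\ne v_l$, so we can start from a point $(x,t)$ where $|y_j/y_l|$ has any prescribed value. From there we move parallel to $(w_jv_j-w_lv_l,\ w_j-w_l)$, in the direction in which $y_j$ decays.

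Along this ray $|y_j/y_l|$ stays fixed, and all other entries of $y$ decay faster. The argument of $y_j/y_l$ rotates at the nonzero rate $\tfrac12(w_j+w_l)|p_j-p_l|^2$. Thus, along a sequence of points, $y\to0$ while $y^\dagger Wy/|y|^2$ tends to a negative number. This proves the claim.

### B. The maximum hump value for two solitons

Introduce

$$
\begin{gathered}
s_1=-\cos\alpha_+,\qquad s_2=\cos\alpha_-,\qquad s_3=\cosh\gamma,\\
L=s_3-s_1,\qquad K=L\sin A\cos A,\qquad \mu=\sin^2A-\sin^2B>0 .
\end{gathered}
$$

We have $L=|p_1+\bar p_2|^2/(2r_1r_2)$ and $s_2-s_1=2w_1w_2/(r_1r_2)$. It follows that

$$
s_2-s_1=L\cos^2A,\qquad s_3-s_2=L\sin^2A,\qquad -1\le s_1<s_2\le1\le s_3 .
$$

Define also $\tau_\pi=\tan\frac{A-B}2$, $\tau_0=\cot\frac{A+B}2$ and

$$
Q_s(\tau)=K^2\tau^2+(s-s_2)L\left[\mu(\tau^2-1)+\tau\sin2B\right]+(s-s_2)^2. \tag{11}
$$

*The exact hump height is*

$$
\boxed{H=\max_{\tau_\pi\le\tau\le\tau_0}\ \tfrac12\left[\sqrt{Q_1(\tau)}+\sqrt{Q_{-1}(\tau)}\right].} \tag{12}
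$$

*It is attained, it is larger than 1, and the function being maximized is concave.* The derivation has four steps.

First, fix $h>1$ and a real $\theta$. Multiplying $h-\operatorname{Re}(e^{-i\theta}\zeta)$ by the positive denominator of Eq. (9) separates the three variables:

$$
\begin{aligned}
&\xi\,[(h-\cos\theta\cos\alpha_+)\cosh X+\sin\theta\sin\alpha_+\sinh X]\\
+{}&[(h+\cos\theta\cos\alpha_-)\cosh Y-\sin\theta\sin\alpha_-\sinh Y]\\
-{}&\eta\,[(h+\cos\theta\cosh\gamma)\cos\Phi+\sin\theta\sinh\gamma\sin\Phi].
\end{aligned} \tag{13}
$$

Put $Z=-h\cos\theta+i\sqrt{h^2-1}\sin\theta$ and $d_j=|Z-s_j|$, so that $d_j^2=h^2+2hs_j\cos\theta+s_j^2-\sin^2\theta$. The first two brackets have minima $d_1$ and $d_2$, and the third has maximum $d_3$. All three are attained. Therefore $\operatorname{Re}(e^{-i\theta}\zeta)>h$ occurs for some $(X,Y,\Phi)$ if and only if

$$
d_2<U:=\eta d_3-\xi d_1. \tag{14}
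$$

As $h$ and $\theta$ vary, $Z$ covers the plane outside the segment $[-1,1]$, and $h=\tfrac12(|Z-1|+|Z+1|)$.

Second, we identify the region (14). Let $V=d_3\sin B\cos A+d_1\cos B\sin A$. Stewart's identity for the collinear points $s_1,s_2,s_3$ reads

$$
d_2^2=d_1^2\sin^2A+d_3^2\cos^2A-K^2=U^2+V^2-K^2 .
$$

Thus $|U|>d_2$ exactly on the bounded open convex set $\mathcal O=\{V<K\}$, the interior of a Cartesian oval. In particular, $U$ has no zero in $\mathcal O$. At $Z=s_2$ we have $V=K\cos(A-B)<K$ and $U=K\sin(A-B)>0$. So $U>0$ throughout $\mathcal O$, and condition (14) is equivalent to $Z\in\mathcal O$.

It follows that $H$ is the supremum of $\tfrac12(|Z-1|+|Z+1|)$ over $\mathcal O$. This exceeds 1 because $\mathcal O$ contains nonreal points. By convexity of the function, the maximum lies on $\partial\mathcal O$. At the maximizing point the minimum of expression (13) is zero, so the height $H$ is attained.

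Third, we parametrize $\partial\mathcal O$. There $V=K$ and $U=d_2=:K\tau$ with $\tau\ge0$. Solving for the other two distances gives

$$
d_1=L\cos A\,(\cos B-\tau\sin B),\qquad d_3=L\sin A\,(\sin B+\tau\cos B). \tag{15}
$$

Comparing $d_1^2$ with $d_2^2$ yields $\operatorname{Re}Z-s_2=-\tfrac L2[\mu(\tau^2-1)+\tau\sin2B]$. Hence $|Z-s|^2=Q_s(\tau)$ for real $s$, and

$$
(\operatorname{Im}Z)^2=\tfrac14L^2\mu^2(\tau-\tau_\pi)(\tau_0-\tau)(\tau+\tau_\pi^{-1})(\tau+\tau_0^{-1}).
$$

The oval meets the real axis twice, so $\tau$ runs over the whole interval $[\tau_\pi,\tau_0]$. This proves Eq. (12).

Fourth, the discriminant of the quadratic $Q_s$ is

$$
\Delta_s=-4L\mu(s-s_1)(s-s_2)(s-s_3),
$$

which is nonnegative at $s=\pm1$. Concavity follows from $(\sqrt{Q_s})''=-\Delta_s/(4Q_s^{3/2})$.

The slopes at the two endpoints now decide the type of the highest hump. At the collision center, with $\Phi=0$ and $\Phi=\pi$, Eq. (9) takes the values

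$$
\zeta_0=K\tau_0-s_2,\qquad \zeta_\pi=-K\tau_\pi-s_2. \tag{16}
$$

The endpoints $\tau_0$ and $\tau_\pi$ correspond to $Z=-\zeta_0$ and $Z=-\zeta_\pi$. There are three cases.

1. If the slope at $\tau_0$ is nonnegative, then $H=|\zeta_0|$, a central hump with $\Phi=0$.
2. If the slope at $\tau_\pi$ is nonpositive, then $H=|\zeta_\pi|$, a central hump with $\Phi=\pi$.
3. Otherwise the optimal $\tau$ is interior and solves the quartic $8L\mu Q_1Q_{-1}+\Delta_1Q_{-1}-\Delta_{-1}Q_1=0$. The height is reached at an off-center pair of configurations $\pm(X,Y,\Phi)$, given by the extremizers in expression (13).

The third case does occur. Let $\alpha_1\ne\pm\alpha_2$ and scale both $p_j$ by a large factor. Then $B\to A$, $\zeta_0\to\cos\alpha_+$ and $\zeta_\pi\to-\cos\alpha_-$. Both endpoint values in Eq. (12) eventually equal 1, whereas $H>1$.

For a symmetric collision, $p_{1,2}=w\mp iv$ with $v>0$, we have $s_1=-1$ and $s_3=1$. The function in Eq. (12) is $(d_1+d_3)/2$, which increases with $\tau$ by Eq. (15). With $r^2=w^2+v^2$, we obtain

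$$
H=\frac{\sin\frac{3A-B}{2}}{\sin\frac{A+B}{2}},\qquad \tan A=\frac vw,\qquad \tan B=\frac{|r^2-1|}{r^2+1}\,\frac vw. \tag{17}
$$

Thus $H-1\to2\min(w^2,w^{-2})$ as $v\to0$, and $H-1\sim2w^2/v^4$ as $v\to\infty$.

For $r>1$ and $\delta_j=i\varphi_j$, the conditions $X=Y=\Phi=0$ give $t=0$ and

$$
x=\frac1{2w}\ln\frac{r^2\sin B}{(1+r^2)\sin A},\qquad \varphi_1-\varphi_2=2vx-(A-B). \tag{18}
$$

The example of Ref. [11] has $w=1.8$ and $v=1$. Equations (17) and (18) give $H\approx1.378$ and $\varphi_1-\varphi_2\approx1.835\pi$ modulo $2\pi$. Up to the sign convention for the phases, this is the optimal phase found there by scanning.

### C. The maximum hump value for N solitons

The inequalities (5) are the only constraints on $\rho$. Let $\mathcal P$ be the set of all $\rho\in\mathbb C^N$ for which the functions (4) satisfy $F\le1$ and $\sigma E\ge0$ on the real line. *For either sign of $\sigma$ and every $m$, the values of $\rho$ produced by the solutions (3) are dense in $\mathcal P$.* In particular,

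$$
H^2=1-\inf_{\rho\in\mathcal P}\ 2\operatorname{Re}\sum_j\frac{\rho_j}{p_j}. \tag{19}
$$

This is a linear program in $2N$ real unknowns, with two one-parameter families of linear constraints.

By Eq. (5), every solution gives a point of $\mathcal P$. Conversely, take $\rho\in\mathcal P$ with all $\rho_j\ne0$. A polynomial that is nonnegative on the real line is the squared modulus of a complex polynomial. Applying this to the numerators of $1-F$ and $\sigma E$ gives numbers $a_j,b_j$ such that

$$
1-F(k)=\Big|1-\sum_j\frac{a_j}{p_j-ik}\Big|^2,\qquad \sigma E(k)=\Big|\sum_j\frac{b_j}{\lambda_j-ik}\Big|^2 .
$$

Comparing residues, we find

$$
\rho_j=a_j-a_j\sum_l\frac{\bar a_l}{p_j+\bar p_l}=\sigma b_j\sum_l\frac{\bar b_l}{\lambda_j+\bar\lambda_l}. \tag{20}
$$

So all $a_j$ and $b_j$ are nonzero. Use one bright component, with $c_j=1$, $y_j=a_j/b_j$ and $g_j=\bar b_j$. Equation (20) then states that $\bar g_j(Cg)_j=\rho_j$ and $\bar g_j(Gg)_j=\bar g_jy_j-\rho_j$. Adding these gives $Mg=y$, so $\rho$ comes from a solution.

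Finally, $\mathcal P$ is convex and contains $(\epsilon,\dots,\epsilon)$ for small $\epsilon>0$. The points with all $\rho_j\ne0$ are therefore dense in it, which completes the proof.

Two consequences are immediate. Extra bright components cannot raise the hump. Adding a soliton cannot lower $H$, since the new $\rho_j$ may be set to zero.

We also obtain the depth of the two-soliton fringes: *the infimum of $|q_d|$ is the distance from $0$ to the interval $[\zeta_\pi,\zeta_0]$.* Indeed, Eq. (9) gives

$$
\operatorname{Re}\zeta+s_2=K\,\frac{\sin B\cos A\cosh X+\cos B\sin A\cos\Phi}{\xi\cosh X+\cosh Y-\eta\cos\Phi}.
$$

Since $\tau_0>\cot A$ and $\tau_\pi<\tan A$, the fraction lies in $[-\tau_\pi,\tau_0]$. To check this, clear the denominator and minimize each term separately. Hence $\zeta_\pi\le\operatorname{Re}\zeta\le\zeta_0$, which settles the case where the interval does not contain $0$.

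If it contains $0$, some convex combination $f$ of the two central functions $f(k)$ has $f(0)=0$. The function $F=1-|f|^2$ has the form (4) and satisfies $F\le1$. It is also at least the same convex combination of the two central functions $F$, so Eq. (7) gives $E\ge0$. Thus $n_d=0$ is attained in $\mathcal P$.

### D. A sharp limit for any number of solitons

Let

$$
\Omega=\sum_jw_j,\qquad \Omega'=\sum_j\frac{w_j}{w_j^2+v_j^2}.
$$

A Darboux step changes the field by at most $\operatorname{Re}\lambda_j$, so the additive estimate is $|q_d|\le1+\Omega+\Omega'$. In fact, *for all $N$ and $m$, and at every point,*

$$
\boxed{\sqrt{n}\le1+\Omega,\qquad |q_d|\le1+\min(\Omega,\Omega').} \tag{21}
$$

*For every $N\ge2$, the coefficient 1 of $\Omega$ and of $\min(\Omega,\Omega')$ cannot be reduced.*

Equations (5) and (7) give $k^2F(k)\ge-F(-1/k)\ge-1$. Together with $F\le1$, this yields

$$
0\le1+k^2F(k)\le1+k^2 .
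$$

Multiply by $\prod_j[(k-v_j)^2+w_j^2]$. The middle term becomes a polynomial of degree at most $2N$, and its coefficient of $k^{2N}$ is $n$ by Eq. (6). The inequality in the Appendix, with the extra factor $1+k^2$, gives $n\le(1+\Omega)^2$. In this bound the background counts as one more soliton, with $w=1$ and $v=0$.

Next replace $(p_j,y_j)$ by $(1/p_j,\,y_j/p_j)$ for all $j$. This leaves $G$ and $C$ unchanged and turns $f(0)$ into its complex conjugate. So $|q_d|$ is unchanged while $\Omega$ becomes $\Omega'$. The bound just proved gives $|q_d|\le1+\Omega'$, which completes Eq. (21).

To prove sharpness, let $N=2\nu$. Take distinct $p_1,\dots,p_\nu$ with $|p_j|>1$, and set $p_{\nu+j}=1/p_j$. Then $\Omega=\Omega'=\sum_{j\le\nu}\operatorname{Re}\lambda_j$. These resonant spectra (compare Ref. [13]) are limits of admissible ones. Equation (3) is continuous there because $G$ remains positive definite.

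Choose $m=1$, $y_j=1$ and $c_j=\kappa(1+1/p_j)$ with $\kappa>0$. Let $R$ be the $N\times2$ matrix with rows $R_j=(1,1/p_j)$. Then

$$
M_{jl}=\frac{R_jJR_l^\dagger}{\lambda_j+\bar\lambda_l},\qquad J=\begin{pmatrix}1+\kappa^2&\kappa^2\\ \kappa^2&1+\kappa^2\end{pmatrix}.
$$

Rows $j$ and $\nu+j$ of $R$ form an invertible block and share the same $\lambda_j$. Removing these blocks turns $M$ into $C_0\otimes J$, where $(C_0)_{jl}=1/(\lambda_j+\bar\lambda_l)$ for $j,l\le\nu$.

Let $\Lambda_0=\operatorname{diag}(\lambda_1,\dots,\lambda_\nu)$. The entries of $C_0^{-1}$ sum to $\operatorname{tr}[C_0^{-1}(\Lambda_0C_0+C_0\Lambda_0^\dagger)]=2\Omega$. Hence $R^\dagger M^{-1}R=2\Omega J^{-1}$, and

$$
f(0)=1-(R^\dagger M^{-1}R)_{12}=1+\frac{2\kappa^2}{1+2\kappa^2}\,\Omega .
$$

This tends to $1+\Omega$ as $\kappa\to\infty$. Both limits in Eq. (21) are therefore approached by admissible solutions. For odd $N$, add a soliton with $v=1$ and arbitrarily small $w$, which cannot lower $H$.

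For the example of Ref. [11], the additive estimate is $5.45$, Eq. (21) gives $1.85$, and the exact value is $1.378$.

The limit can also be expressed through atom numbers. The function $y^\dagger M^{-1}y$ has $x$-derivative $n-1$ (see the Appendix). It runs from $0$ at $x=-\infty$ to $y^\dagger G^{-1}y=2\Omega$ at $x=+\infty$. With $y$ replaced by $P^{-1}y$ and $M$ unchanged, the derivative is $1-n_d$ and the final value is $2\Omega'$. The bright component thus holds $N_b=2(\Omega+\Omega')$ atoms, and

$$
|q_d|\le1+N_b/4. \tag{22}
$$

The constant $1/4$ is optimal, by the same resonant family.

## IV. DARK-BRIGHT SOLITONS COLLISION

For repulsive interactions, Ref. [11] noted that the dark density of two solitons does not exceed the background. The formulas of Sec. II prove this for all $N$ and $m$, and for the total density as well.

Let $\sigma=-1$ and $D=PC+CP^\dagger$. Since $|p_j|<1$,

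$$
D_{jl}=\frac{p_j\bar p_l\,c_jc_l^\dagger}{1-p_j\bar p_l},\qquad D=\sum_{s\ge1}P^scc^\dagger(P^\dagger)^s .
$$

This matrix is positive definite, because the $p_j$ are distinct and nonzero and $c_j\ne0$. Equations (A2) and (A3) then give $F\ge0$ and $1-n=g^\dagger Dg>0$.

We thus have $0\le F\le1$. Applying the inequality in the Appendix to $F(k)\prod_j[(k-v_j)^2+w_j^2]$ bounds the depletion too:

$$
n_d\le n<1,\qquad n\ge1-\Omega^2. \tag{23}
$$

No choice of positions, phases or polarizations produces a hump. The result of Sec. III C also holds here, so the exact infimum of the dark density is $1-\sup_{\mathcal P}F(0)$.

## V. CONCLUSION AND DISCUSSION

We have determined the height of the interference humps found in Ref. [11]. For two bright-dark solitons it is given by Eq. (12), which can be solved by radicals and covers central and off-center humps. Every collision of two solitons with different velocities has humps, although they can be low. For $N$ solitons the height is given by Eq. (19) and obeys the sharp limit (21), in which the sum $\Omega+\Omega'$ of the additive law is replaced by the smaller of its two terms. With repulsive interactions, humps are impossible.

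These statements concern exact soliton solutions of the integrable model (1). The attractive background is modulationally unstable, and the bounds do not cover waves that grow from noise. For $N\ge3$, we have not obtained a closed expression for the value of the linear program.

## Appendix

**Verification of Eqs. (3), (5) and (6).** With $D=PC+CP^\dagger$, Eq. (2) gives

$$
PM+MP^\dagger=yy^\dagger+D,\qquad D+\sigma P^{-1}D(P^\dagger)^{-1}=\Lambda C+C\Lambda^\dagger=\sigma cc^\dagger. \tag{A1}
$$

Let $z=(P^\dagger+ik)^{-1}g$, so that $f(k)=1-z^\dagger y$. The left side of the first identity is unchanged when $P$ is replaced by $P-ik$. Placing that identity between $z^\dagger$ and $z$ gives $2\operatorname{Re}z^\dagger y=|z^\dagger y|^2+z^\dagger Dz$. Hence

$$
1-|f(k)|^2=z^\dagger Dz=2\operatorname{Re}z^\dagger Cg=F(k),\qquad \lim_{k\to\infty}k^2F(k)=g^\dagger Dg. \tag{A2}
$$

The same step, applied to $\Lambda C+C\Lambda^\dagger=\sigma cc^\dagger$ with the vector $(\Lambda^\dagger+ik)^{-1}g$, gives the formula for $E$.

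Placing the second identity of (A1) between $g^\dagger$ and $g$ gives $g^\dagger Dg+\sigma(1-n_d)=\sigma n_b$. Also, $M_x=yy^\dagger$ and $y_x=Py$ give $(y^\dagger g)_x=g^\dagger(PM+MP^\dagger-yy^\dagger)g$. Therefore

$$
\chi:=(y^\dagger g)_x=g^\dagger Dg=\sigma(n-1). \tag{A3}
$$

Now let $\mathcal L=i\partial_t+\tfrac12\partial_x^2$. We have $\mathcal Ly=0$ and $\mathcal LM=yy_x^\dagger$. Applying $\mathcal L$ to $Mg=y$ gives $M\mathcal Lg+\chi y=0$, that is, $(\mathcal L+\chi)g=0$.

The row vector $\omega=y^\dagger(P^\dagger)^{-1}$ satisfies $\omega_x=y^\dagger$ and $\mathcal L\omega=y_x^\dagger$. So $(\mathcal L+\chi)(1-\omega g)=0$ as well. Since $1-\omega g=\overline{f(0)}$ and $\chi+\sigma=\sigma n$, the fields (3) solve Eq. (1).

**A polynomial inequality.** *Let $w_1,\dots,w_I>0$, and let $v_1,\dots,v_I$ be real. Suppose a real polynomial $T$ of degree at most $2I-2$ satisfies*

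$$
0\le T(k)\le\prod_{j=1}^I[(k-v_j)^2+w_j^2]
$$

*for all real $k$. Then its coefficient of $k^{2I-2}$ is at most $(\sum_jw_j)^2$.*

This is a form of the Bernstein inequality for rational functions [16,17]. We include the short proof.

Write $T=|\psi|^2$ with $\deg\psi\le I-1$. Write $\prod_j(k-v_j+iw_j)=a(k)+ib(k)$ with real polynomials $a$ and $b$. Then $a$ is monic of degree $I$, and $b$ has leading term $(\sum_jw_j)k^{I-1}$.

The argument of $a+ib$ decreases from $I\pi$ to $0$ with negative derivative. So $a$ has $I$ simple real zeros $k_l$. At each of them that derivative equals $-a'/b$, whence $b(k_l)/a'(k_l)>0$. Moreover, $|\psi(k_l)|\le|b(k_l)|$.

By Lagrange interpolation, the coefficient of $k^{I-1}$ in $\psi$ has modulus

$$
\Big|\sum_l\frac{\psi(k_l)}{a'(k_l)}\Big|\le\sum_l\frac{b(k_l)}{a'(k_l)}=\sum_jw_j .
$$

Squaring gives the claim.

## References

[1] J. H. V. Nguyen, P. Dyke, D. Luo, B. A. Malomed and R. G. Hulet, Nat. Phys. **10**, 918 (2014).

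[2] L.-C. Zhao, L. Ling, Z.-Y. Yang and J. Liu, Nonlinear Dyn. **83**, 659 (2016).

[3] N. N. Akhmediev and N. V. Mitzkevich, IEEE J. Quantum Electron. **27**, 849 (1991).

[4] S. A. Chin *et al.*, arXiv:1607.04504.

[5] M. Bertola and A. Tovbis, Commun. Math. Phys. **354**, 525 (2017).

[6] A. Slunyaev, arXiv:1808.09766.

[7] C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).

[8] B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever and V. G. Makhankov, Sov. J. Part. Nucl. **19**, 252 (1988).

[9] M. Vijayajayanthi, T. Kanna and M. Lakshmanan, Phys. Rev. A **77**, 013820 (2008).

[10] B.-F. Feng, J. Phys. A **47**, 355203 (2014).

[11] Y.-H. Qin, Y. Wu, L.-C. Zhao and Z.-Y. Yang, *Interference properties of two-component matter wave solitons*, arXiv:1809.10926.

[12] D. Kraus, G. Biondini and G. Kovačič, Nonlinearity **28**, 3101 (2015).

[13] A. Gelash and A. Raskovalov, arXiv:2211.07014.

[14] M. Foucher, L. Delisle and A. Jaouadi, arXiv:2606.27569.

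[15] A. A. Sukhorukov and N. N. Akhmediev, Phys. Lett. A **305**, 160 (2002).

[16] X. Li, R. N. Mohapatra and R. S. Rodriguez, J. London Math. Soc. **51**, 523 (1995).

[17] P. Borwein and T. Erdélyi, Mathematika **43**, 413 (1996).
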